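\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\qnumb}[1]{[#1]_{q}}
\newcommand{\smax}{\mathrm{A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[On the sharpness of the Johnson bound]{On the sharpness of the Johnson bound for subspace codes of distance four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum size $\smax_q(v,4;k)$ of a constant dimension code of subspace distance $4$ is determined asymptotically for codeword dimensions $k$ up to a quarter of the ambient dimension $v$, over every finite field.
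It is shown that the Johnson bound is attained up to a factor tending to $1$ whenever $v-4k\to\infty$.
For binary codes, the weaker condition $v-3k\to\infty$ suffices, and for all fields the threshold $3k$ is reached along arithmetic progressions of $v-k$.

The codes are the classes of an algebraic colouring of a large part of the Grassmann graph.
The main tool is the linear independence of certain quotients of Moore determinants.
\end{abstract}
\maketitle

\section{Introduction}

A set of $k$-dimensional subspaces of $\F_q^v$ is a \emph{constant dimension code} of distance at least $4$ if no two of its members meet in dimension $k-1$.
The maximum size of such a code is denoted by $\smax_q(v,4;k)$.
It is the independence number of the Grassmann graph, and its study was prompted by error correction in network coding~\cite{KK}.
Iterating the Johnson bound~\cite{XF} and ignoring all rounding gives
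\begin{equation}\label{eq:J}
  \smax_q(v,4;k)\le J_q(v,k):=\gauss{v}{k-1}\Big/\qnumb{k}\text{.}
\end{equation}
Kiermaier and Kurz~\cite{KiK} used their classification of the lengths of divisible codes to sharpen the rounding, gaining at most $(q-1)(k-1)$ in a step of the iteration.
This leaves the question of how far the Johnson bound is from the truth.

For fixed $q$ and $k$, the answer is known.
The bound is asymptotically sharp as $v\to\infty$~\cite{FR,BE}, and $J_q(v,k)$ is attained for all sufficiently large $v$ satisfying the divisibility conditions~\cite{KSS}.
These proofs are probabilistic and need $v$ to be very large compared with $k$.
For growing $k$, the benchmark is the lifted maximum rank distance (MRD) code~\cite{SKK}, which reaches a fraction of about $\prod_{i\ge2}(1-q^{-i})$ of the bound, roughly $0.578$ for $q=2$.
Refinements like the multilevel construction~\cite{ES} close only a small part of the gap, see the analysis in~\cite{HK}, where $4$ is identified as the distance with the largest gap.
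Recent constructions such as~\cite{LF,FGMW} improve the records for many specific parameters.
Blackburn and Etzion~\cite[Sect.~IV]{BE} asked what happens for $k=\lfloor\kappa v\rfloor$ with a fixed real $\kappa$, see also \cite[Problem~77]{E}.

For distance $4$, our main theorem answers this question for all $\kappa<\frac14$, and in the binary case for all $\kappa<\frac13$.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, let $k,s\ge2$ be integers and put $c=q^{8s^3}$.
Assume that one of the following conditions holds:
\begin{enumerate}[(i)]
\item\label{it:binary} $v\ge 3k+c$ and $q=2$.
\item\label{it:prog} $v\ge 3k+c$ and $2s$ divides $v-k$.
\item\label{it:all} $v\ge 4k+c$.
\end{enumerate}
Then
\[
  \Bigl(1-\frac{2}{(q-1)q^{s}}\Bigr)J_q(v,k)\le\smax_q(v,4;k)\le J_q(v,k)\text{.}
\]
\end{theorem}

The essential point is that $c$ does not depend on $k$.

The proof follows the idea of Graham and Sloane~\cite{GS} to colour the candidate codewords by an algebraic syndrome and to keep the largest colour class.
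A colouring of the Grassmann graph by determinants has been given in~\cite{DT}, using $\qnumb{v}$ colours.
We need to get by with $q^{v-k}$ colours, while colouring a fraction close to $1-\frac1q$ of the vertices.
Our syndromes are modifications of the parity checks of the MRD codes of Delsarte and Gabidulin~\cite{D,G}.
They are designed such that a conflict between two subspaces of the same colour forces a certain field element into the kernel of a linear map $\pi$.
Only boundedly many field elements arise in this way, and they are independent enough to choose a $\pi$ which kills none of them.

Section~\ref{sect:prelim} fixes the notation.
The independence statement for Moore determinants is proved in Section~\ref{sect:moore}.
In Section~\ref{sect:coord}, it is transferred to a finite field and the map $\pi$ is constructed.
The colouring is given in Section~\ref{sect:colour}.
Theorem~\ref{thm:main} and its asymptotic consequences are derived in Section~\ref{sect:main}, and Section~\ref{sect:conclusion} lists what remains undone.

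\section{Preliminaries}\label{sect:prelim}

A $j$-dimensional $\F_q$-subspace is called a \emph{$j$-subspace}.
We write $\qnumb{n}=\gauss{n}{1}$ and $\gamma_j=\prod_{i=1}^j(1-q^{-i})$ for $j\in\mathbb{N}_0\cup\{\infty\}$.
From $\gauss{n}{j}=q^{j(n-j)}\gamma_n/(\gamma_j\gamma_{n-j})$ we get
\begin{equation}\label{eq:Jsize}
  J_q(v,k)=\frac{\gamma_1\gamma_v}{\gamma_k\gamma_{v-k+1}}\,q^{(v-k)(k-1)}\le\frac{\gamma_1}{\gamma_\infty}\,q^{(v-k)(k-1)}\text{.}
\end{equation}

The following two facts are standard. The second one is a weak form of the linkage construction~\cite{GT}.

\begin{lemma}\label{lem:standard}
Let $2\le k\le v$.
\begin{enumerate}[(a)]
\item\label{it:mono} $\smax_q(v+1,4;k+1)/J_q(v+1,k+1)\le\smax_q(v,4;k)/J_q(v,k)$.
\item\label{it:link} $\smax_q(v+n,4;k)\ge q^{n(k-1)}\smax_q(v,4;k)$ for all $n\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{it:mono} is the Johnson bound $\smax_q(v+1,4;k+1)\le\frac{\qnumb{v+1}}{\qnumb{k+1}}\smax_q(v,4;k)$, as $J_q$ satisfies the same relation with equality.
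For part~\ref{it:link}, replace each codeword $U$ by the graphs of $q^{n(k-1)}$ linear maps $U\to\F_q^n$ whose pairwise differences have rank at least $2$. Such maps exist by~\cite{D,G}.
\end{proof}

For $\F_q$-linear maps $\lambda_1,\ldots,\lambda_j$ from a vector space to a commutative $\F_q$-algebra, we set
\[
  [\lambda_1,\ldots,\lambda_j](w_1,\ldots,w_j)=\det\bigl(\lambda_i(w_{i'})\bigr)_{i,i'}\text{.}
\]
We fix a basis for every subspace, and a subspace in the argument stands for this basis.
A different basis changes all such determinants by the same factor in $\F_q^\times$.
If $\boldsymbol\lambda$ is a list of maps and $A$ is a list of equally many vectors, Sylvester's determinant identity reads
\begin{equation}\label{eq:sylvester}
  [\boldsymbol\lambda,\mu](A,x)\,[\boldsymbol\lambda,\nu](A,x')-[\boldsymbol\lambda,\mu](A,x')\,[\boldsymbol\lambda,\nu](A,x)
  =[\boldsymbol\lambda](A)\,[\boldsymbol\lambda,\mu,\nu](A,x,x')\text{.}
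\end{equation}

\section{Quotients of Moore determinants}\label{sect:moore}

Let $s\ge2$ and let $L$ be an extension field of $\F_q$ with $\ell$ elements.
Let $\xi_1,\ldots,\xi_{2s}$ be indeterminates over $L$, and let $\Xi$ be their $\F_q$-span.
For $w_1,\ldots,w_j\in\Xi$, the \emph{Moore determinant} is
\[
  \Delta(w_1,\ldots,w_j)=\det\bigl(w_{i'}^{\ell^{i-1}}\bigr)_{i,i'=1}^{j}\in L[\xi_1,\ldots,\xi_{2s}]\text{.}
\]
Let $S\le\Xi$ be a $j$-subspace and let $LS$ be its $L$-span.
Up to a nonzero constant, $\Delta(S)$ is the product of one nonzero linear form from each one-dimensional $L$-subspace of $LS$, see \cite[Lem.~3.51]{LN}.
So it is homogeneous of degree $n_j=(\ell^j-1)/(\ell-1)$.

For an $s$-subspace $S\le\Xi$, let $S_1,\ldots,S_s$ be the lists obtained from its basis by omitting one vector.
For $1\le i\le s$ and for every $(s+1)$-subspace $R$ with $S<R\le\Xi$, we define
\[
  \rho(S,i)=\frac{\Delta(S_i)^\ell}{\Delta(S)^{2\ell}}
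  \qquad\text{and}\qquad
  \tau(S,R)=\frac{1}{\Delta(R)\,\Delta(S)^{\ell-1}}\text{.}
\]

\begin{lemma}\label{lem:beta}
Let $S=\langle A,x\rangle$ and $S'=\langle A,x'\rangle$ be $s$-subspaces of $\Xi$, where $A$ is a list of $s-1$ vectors, and put
\[
  \beta=\frac{\Delta(A)^\ell}{\Delta(A,x)^\ell\,\Delta(A,x')^\ell}\text{.}
\]
\begin{enumerate}[(a)]
\item If $S=S'$, then $\beta$ is a nontrivial $\F_q$-linear combination of $\rho(S,1),\ldots,\rho(S,s)$.
\item If $S\ne S'$ and $R=S+S'$, then $\beta\in\F_q^\times\cdot\bigl(\tau(S,R)-\tau(S',R)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) holds since $\Delta^\ell$ is alternating and $\F_q$-multilinear.
For part~(b), apply~\eqref{eq:sylvester} with $\boldsymbol\lambda$ consisting of the maps $w\mapsto w^{\ell^i}$ for $1\le i\le s-1$, and with $\mu(w)=w$ and $\nu(w)=w^{\ell^s}$. This gives
\[
  \Delta(A,x)\Delta(A,x')^\ell-\Delta(A,x')\Delta(A,x)^\ell=\pm\Delta(A)^\ell\Delta(A,x,x')\text{.}
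\]
Now divide by $\Delta(A,x,x')\Delta(A,x)^\ell\Delta(A,x')^\ell$, and note that $\Delta(S)^{\ell-1}$ does not depend on the basis of $S$.
\end{proof}

\begin{lemma}\label{lem:independent}
The family of all rational functions $\rho(S,i)$ and $\tau(S,R)$ is linearly independent over $L$.
\end{lemma}

\begin{proof}
Take a linear relation and fix an $s$-subspace $S_0$.
After an $\F_q$-linear change of variables, the basis of $S_0$ is $\xi_1,\ldots,\xi_s$.
The \emph{order} of a polynomial is the smallest total degree in $\xi_1,\ldots,\xi_s$ among its monomials. This extends to a valuation on the rational functions, and we call its negative the \emph{pole order}.
By the product formula, $\Delta(S)$ has order $n_{\dim(S\cap S_0)}$ for every subspace $S$.

For $S\ne S_0$, the pole order of $\rho(S,i)$ is at most $2\ell n_{s-1}$, and that of $\tau(S,R)$ is at most $n_s+(\ell-1)n_{s-1}$.
Since $n_s=\ell n_{s-1}+1>2n_{s-1}$, both numbers are less than $\ell n_s$.
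Each $\tau(S_0,R)$ has pole order $\ell n_s$.

The numerators of the functions $\rho(S_0,i)$ have no monomial in common, and they are homogeneous of degree $\ell n_{s-1}$ in $\xi_1,\ldots,\xi_s$.
So every nontrivial combination of these functions has pole order $\ell(2n_s-n_{s-1})>\ell n_s$.
It cannot cancel against the other terms, and therefore the coefficients of all $\rho(S_0,i)$ are zero.

Write each $R>S_0$ as $S_0+\langle r_R\rangle$ with $r_R\in\langle\xi_{s+1},\ldots,\xi_{2s}\rangle$.
Up to a nonzero constant,
\[
  \Delta(S_0)^\ell\,\tau(S_0,R)=\prod_{u\in LS_0}(r_R+u)^{-1}\text{,}
\]
which takes the value $r_R^{-\ell^s}$ at $\xi_1=\ldots=\xi_s=0$.
The forms $r_R$ are pairwise non-proportional, so these values are linearly independent.
Hence every nontrivial combination of the functions $\tau(S_0,R)$ has pole order exactly $\ell n_s$, which exceeds that of all remaining terms.
So their coefficients are zero as well.
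As $S_0$ was arbitrary, the relation is trivial.
\end{proof}

\section{Specialization to a finite field}\label{sect:coord}

In this section and the next one, $k\ge s\ge2$, and we are in one of the following two cases:
\begin{enumerate}[(A)]
\item\label{case:A} $q$ is arbitrary and $L=Z=\F_{q^s}$.
\item\label{case:B} $q=2$, $L=\F_2$ and $Z=\F_2^s$.
\end{enumerate}
In both cases, $Z$ is an $L$-vector space of size $q^s$. We put
\[
  e=[L:\F_q]\text{,}\qquad B=2\ell^{2s+1}\text{,}\qquad h=B^{2s}\text{,}\qquad c_0=2s(s+1)h\text{.}
\]
Let $m\ge k+c_0$ be a multiple of $e$, and let $F=L[\theta]/(f)$ with an irreducible polynomial $f$ of degree $m/e$. So $\#F=q^m$.
With $N_0=\lceil k/e\rceil$ we have
\begin{equation}\label{eq:degf}
  \deg f\ge N_0+(2s+1)h\text{.}
\end{equation}

Let $\ev\colon L[\xi_1,\ldots,\xi_{2s}]\to L[\theta]$ be the substitution $\xi_i\mapsto\theta^{B^{i-1}}$.
A nonzero polynomial of total degree less than $B$ is sent to a nonzero polynomial of degree less than $h$, and thus to a nonzero element of $F$.

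Let $W$ be an $\F_q$-vector space of dimension $k+s$ with a surjective linear map $W\to\Xi$, $w\mapsto\bar w$. Its kernel $W_1$ has dimension $k-s$.
We choose an $\F_q$-linear map $\alpha_1\colon W\to L[\theta]$ which is injective on $W_1$ and whose values have degree less than $N_0$.
With $N=N_0+sh$, we define the $\F_q$-linear maps
\[
  a_i(w)=\ev(\bar w)^{\ell^i}\quad(0\le i\le s+1)
  \qquad\text{and}\qquad
  \alpha=\alpha_1+\theta^Na_{s+1}\text{.}
\]
The values of the $a_i$ have degree less than $h$.
We regard all these maps as maps to $F$.
For a map $\lambda\colon W\to F$, the map $w\mapsto\lambda(w)^\ell$ is denoted by $\lambda^\ell$. In particular, $a_i^\ell=a_{i+1}$.

\subsection{Admissible subspaces}
A uniformly random alternating $s$-form on $\Xi$ is nonzero on a given $s$-subspace with probability $1-\frac1q=\gamma_1$.
So we can fix such a form $\omega$ which is nonzero on at least $\gamma_1\gauss{2s}{s}$ of the $s$-subspaces of $\Xi$.
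An $s$-subspace $S\le W$ is called \emph{admissible} if $\dim\bar S=s$ and $\omega(\bar S)\ne0$.
Every $s$-subspace of $\Xi$ is the image of $q^{s(k-s)}$ such subspaces of $W$. Thus the set $\mathcal S$ of admissible subspaces has size
\begin{equation}\label{eq:countS}
  \#\mathcal S\ge\gamma_1\gauss{2s}{s}q^{s(k-s)}=\frac{\gamma_1\gamma_{2s}}{\gamma_s^2}\,q^{sk}\text{.}
\end{equation}
On an $(s+1)$-subspace of $\Xi$, the form $\omega$ is either zero, or it is nonzero on exactly those hyperplanes which miss a certain point.
So in any case
\begin{equation}\label{eq:hyperplanes}
  \text{$\omega$ is nonzero on at most $q^s$ hyperplanes of an $(s+1)$-subspace of $\Xi$.}
\end{equation}

For $S\in\mathcal S$ and an $(s+1)$-subspace $R$ with $S<R\le W$, we define the following elements of $F$:
\begin{align*}
  p(S)&=[a_1,\ldots,a_s](S)\text{,}&
  D(R)&=[a_1,\ldots,a_s,\alpha](R)\text{,}\\
  g(S)&=[a_1,\ldots,a_{s-1},\alpha](S)/p(S)\text{,}&
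  D'(R)&=[a_1,\ldots,a_s,\alpha^\ell](R)\text{.}
\end{align*}
Up to a factor in $\F_q^\times$, the element $p(S)$ equals $\ev(\Delta(\bar S)^\ell)$, so it is nonzero.

\begin{lemma}\label{lem:nonzero}
The elements $g(S)$, $D(R)$ and $D'(R)$ are nonzero.
\end{lemma}

\begin{proof}
As $D'(R)$ is the $\ell$-th power of $[a_0,\ldots,a_{s-1},\alpha](R)$, we have to consider the determinants
\[
  [a_1,\ldots,a_{s-1},\alpha](S)\text{,}\qquad[a_1,\ldots,a_s,\alpha](R)\text{,}\qquad[a_0,\ldots,a_{s-1},\alpha](R)\text{.}
\]
Computed in $L[\theta]$, each of them has degree less than $N+(s+1)h$. By~\eqref{eq:degf}, it suffices to show that they are nonzero in $L[\theta]$.

Each one has the form $P_1+\theta^NP_0$, where $P_1$ and $P_0$ arise by replacing $\alpha$ with $\alpha_1$ and $a_{s+1}$, respectively, and $\deg P_1<N$.
If the subspace in the argument meets $W_1$ trivially, then $P_0$ is the image under $\ev$ of a determinant whose rows are distinct powers of algebraically independent linear forms.
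That determinant is a nonzero polynomial of degree less than $2\ell^{s+1}\le B$. So $P_0\ne0$, and we are done.

It remains to treat $R=S+\langle w\rangle$ with $0\ne w\in W_1$.
Here all $a_i(w)$ vanish. So up to a factor in $\F_q^\times$, the determinant is the product of $\alpha_1(w)\ne0$ and $\ev(\Delta(\bar S)^\ell)$ or $\ev(\Delta(\bar S))$.
\end{proof}

\subsection{Two linear maps}
The next lemma is the heart of the construction.

\begin{lemma}\label{lem:pi}
There is an $L$-linear map $\pi\colon F\to Z$ such that
\[
  \pi\Bigl(\frac{g(S)}{D(R)}\Bigr)\ne\pi\Bigl(\frac{g(S')}{D(R)}\Bigr)
\]
whenever $S\ne S'$ are admissible subspaces contained in an $(s+1)$-subspace $R\le W$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the product of one nonzero form from each one-dimensional $L$-subspace of $L\Xi$. Then $\deg\Pi^{2\ell}<B$.
The functions $\rho(\cdot,\cdot)$ and $\tau(\cdot,\cdot)$ have negative degree, and their denominators divide $\Pi^{2\ell}$.
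So $\ev$ assigns values in $F$ to them.
By Lemma~\ref{lem:independent}, multiplying a nontrivial $L$-linear combination of them by $\Pi^{2\ell}$ gives a nonzero polynomial of degree less than $B$.
Hence the values are linearly independent over $L$, and we are free to prescribe $\pi$ on them. We do so as follows.
\begin{itemize}
\item For each $s$-subspace $\bar S\le\Xi$, the values of $\rho(\bar S,1),\ldots,\rho(\bar S,s)$ are sent to an $\F_q$-basis of $Z$.
\item For each $(s+1)$-subspace $\bar R\le\Xi$, the values of the $\tau(\bar S,\bar R)$ with $\omega(\bar S)\ne0$ are sent to pairwise distinct elements of $Z$. This is possible by~\eqref{eq:hyperplanes}.
\end{itemize}
Now write $S=\langle A,x\rangle$ and $S'=\langle A,x'\rangle$, where $A$ is a basis of $S\cap S'$.
By~\eqref{eq:sylvester} with $\boldsymbol\lambda=(a_1,\ldots,a_{s-1})$, $\mu=\alpha$ and $\nu=a_s$, we have, up to a factor in $\F_q^\times$,
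\[
  \frac{g(S)-g(S')}{D(R)}
  =\frac{[a_1,\ldots,a_{s-1}](A)}{p(S)\,p(S')}
  =\ev\Bigl(\frac{\Delta(\bar A)^\ell}{\Delta(\bar A,\bar x)^\ell\Delta(\bar A,\bar x')^\ell}\Bigr)\text{.}
\]
By Lemma~\ref{lem:beta} and the choice of $\pi$, this element is not in the kernel of $\pi$, regardless of whether $\bar S=\bar S'$ or $\bar S\ne\bar S'$.
\end{proof}

\begin{lemma}\label{lem:hyperplane}
There is an $L$-subspace $F_0<F$ of codimension $1$ which contains no $p(S)$ with $S\in\mathcal S$.
\end{lemma}

\begin{proof}
Let $I$ run through the $s$-subsets of $\{\xi_1,\ldots,\xi_{2s}\}$.
The polynomials $\Delta(I)^\ell$ have no monomial in common and have degree less than $B$. So their images in $F$ are linearly independent over $L$.
Take an $L$-linear map $\lambda\colon F\to L$ with $\lambda(\ev(\Delta(I)^\ell))=\omega(I)$ for all $I$.
Both sides are alternating and $\F_q$-multilinear in $I$. Hence $\lambda(p(S))\in\F_q^\times\cdot\omega(\bar S)$ for all $S\in\mathcal S$, and $F_0=\ker\lambda$ has the required property.
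\end{proof}

\section{The colouring}\label{sect:colour}

\begin{proposition}\label{prop:colouring}
Let $v=k+2m$ in case~\ref{case:A} and $v=k+2m+s$ in case~\ref{case:B}.
There is a set of at least
\[
  \frac{\gamma_1\gamma_{2s}}{\gamma_s^2}\,q^{k(v-k)}
\]
$k$-subspaces of $\F_q^v$ which can be coloured with $q^{v-k}$ colours such that no two subspaces of the same colour meet in dimension $k-1$.
\end{proposition}

We first describe the subspaces and their colours, and then give the proof.

\subsection{The subspaces}
Let $G=F_0\oplus F$ in case~\ref{case:A} and $G=F\oplus F$ in case~\ref{case:B}.
In both cases $\dim_{\F_q}G=v-k-s$, so $V=W^*\oplus G$ has dimension $v$.
For $S\in\mathcal S$, the annihilator $S^\perp\le W^*$ has dimension $k$.
Each $\phi\in W\otimes_{\F_q}G$ is a linear map $W^*\to G$, and we let
\[
  U(S,\phi)=\{(x,\phi(x)):x\in S^\perp\}\le V\text{.}
\]
This $k$-subspace determines $S$ and the class of $\phi$ modulo $S\otimes G$, and conversely.
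By~\eqref{eq:countS}, the number of these subspaces is $\#\mathcal S\cdot q^{k(v-k-s)}$, which is at least the number in Proposition~\ref{prop:colouring}.

If $U(S,\phi)$ and $U(S',\phi')$ meet in dimension $k-1$, their intersection projects onto $R^\perp$ for an $(s+1)$-subspace $R\le W$, and then
\begin{equation}\label{eq:conflict}
  S,S'<R\qquad\text{and}\qquad\phi-\phi'\in R\otimes G\text{.}
\end{equation}

\subsection{The syndromes}
Every $\F_q$-linear map $\lambda\colon W\to F$ is extended to $W\otimes_{\F_q}F$ by $\lambda(w\otimes z)=\lambda(w)z$.\footnote{Thus $\lambda^\ell(w\otimes z)=\lambda(w)^\ell z$. The factor $z$ is not raised to the $\ell$-th power.}
We write $\phi=(\phi_1,\phi_2)$ with $\phi_1,\phi_2\in W\otimes F$.
For $S\in\mathcal S$ and $p=p(S)$, let
\[
  u_S(w)=[a_1,\ldots,a_s,\alpha](S,w)/p
  \qquad\text{and}\qquad
  u'_S(w)=[a_1,\ldots,a_s,\alpha^\ell](S,w)/p\text{.}
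\]
By Lemma~\ref{lem:nonzero}, both maps have kernel $S$ on $W$.
Expanding the determinants along the last column writes $u_S-\alpha$ and $u_S'-\alpha^\ell$ as $F$-linear combinations of $a_1,\ldots,a_s$.
The coefficient of $a_1$ in $u_S'$ is
\[
  b=b(S)=\pm[a_2,\ldots,a_s,\alpha^\ell](S)/p=\pm g(S)^\ell p^{\ell-1}\ne0\text{.}
\]
We define
\[
  X_1=u_S(\phi_1)\text{,}\qquad
  X_2=\frac{u'_S(\phi_2)}{b}-u'_S(\phi_1)\text{,}\qquad
  X_3=\frac{p^{\ell-1}}{b}\,u_S^\ell(\phi_2)\text{.}
\]
These three elements of $F$ depend only on the subspace $U(S,\phi)$.
A suitable combination of them depends only on a given hyperplane of $U(S,\phi)$:

\begin{lemma}\label{lem:invariant}
Let $S,S'\in\mathcal S$ and $\phi,\phi'$ satisfy~\eqref{eq:conflict}, and put $D=D(R)$ and $D'=D'(R)$. Then
\[
  E=\frac{X_1}{D}+\frac{X_2}{D'}-\frac{X_3}{D^\ell}
\]
has the same value for $U(S,\phi)$ and $U(S',\phi')$.
\end{lemma}

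\begin{proof}
Consider the maps
\[
  \mu=\frac{u_S}{D}-\frac{u_S'}{D'}
  \qquad\text{and}\qquad
  \nu=\frac1b\Bigl(\frac{u'_S}{D'}-\frac{p^{\ell-1}u_S^\ell}{D^\ell}\Bigr)\text{,}
\]
for which $E=\mu(\phi_1)+\nu(\phi_2)$.
Choose $r\in R\setminus S$, scaled such that the basis of $S$ together with $r$ has determinant $1$ with respect to the basis of $R$.
Then $D=p\,u_S(r)$ and $D'=p\,u'_S(r)$, so $\mu(r)=\nu(r)=0$. Hence $\mu$ and $\nu$ vanish on $R$.

The map $\mu$ is a combination of $\alpha,\alpha^\ell,a_1,\ldots,a_s$ in which $\alpha$ has the coefficient $1/D$.
As $[a_1,\ldots,a_s,\alpha^\ell](R)=D'\ne0$, there is only one such combination vanishing on $R$.
The map $\nu$ is a combination of $\alpha^\ell,a_1,\ldots,a_{s+1}$.
Since $u_S^\ell$ involves only $\alpha^\ell,a_2,\ldots,a_{s+1}$, the coefficient of $a_1$ is $1/D'$.
As $[a_2,\ldots,a_{s+1},\alpha^\ell](R)=D^\ell\ne0$, again there is only one such combination vanishing on $R$.

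So starting from $S'$ instead of $S$ gives the same maps $\mu$ and $\nu$. Now the claim follows from $\phi-\phi'\in R\otimes G$.
\end{proof}

\subsection{The colours}
In case~\ref{case:A}, let $\Tr$ be the trace from $F$ to $L$. The map of Lemma~\ref{lem:pi} has the form $\pi(z)=\Tr(\zeta z)$ with some $\zeta\in F$. We give $U(S,\phi)$ the colour
\[
  (C_1,C_2)=\bigl(X_2,\ (X_1-\zeta g(S))^\ell-X_3\bigr)\in F\times F\text{.}
\]
In case~\ref{case:B}, we give it the colour
\[
  (C_1,C_2,C_3)=\bigl(X_2,\ X_3+g(S),\ \pi(X_1)\bigr)\in F\times F\times Z\text{.}
\]
In both cases, there are $q^{v-k}$ possible colours.

\begin{proof}[Proof of Proposition~\ref{prop:colouring}]
Suppose that $U(S,\phi)$ and $U(S',\phi')$ have the same colour and meet in dimension $k-1$. Take $R$ as in~\eqref{eq:conflict}, and $D$, $D'$, $E$ as in Lemma~\ref{lem:invariant}.

We first show that $S=S'$.
In case~\ref{case:A}, put $Y=X_1-\zeta g(S)$. Then
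\[
  E=\frac{\zeta g(S)}{D}+\Bigl(\frac YD-\frac{Y^\ell}{D^\ell}\Bigr)+\frac{C_1}{D'}+\frac{C_2}{D^\ell}\text{.}
\]
The term in parentheses has trace zero, and so
\[
  \pi\Bigl(\frac{g(S)}{D}\Bigr)=\Tr\Bigl(E-\frac{C_1}{D'}-\frac{C_2}{D^\ell}\Bigr)\text{.}
\]
In case~\ref{case:B} we have $\ell=2$, so $DE=X_1+C_1D/D'+(C_2+g(S))/D$ and
\[
  \pi\Bigl(\frac{g(S)}{D}\Bigr)=C_3+\pi\Bigl(DE+\frac{C_1D}{D'}+\frac{C_2}{D}\Bigr)\text{.}
\]
In both cases, the right hand side is the same for the two subspaces by Lemma~\ref{lem:invariant}. Now Lemma~\ref{lem:pi} gives $S=S'$.

Let $r\in R\setminus S$. Modulo $S\otimes G$ we have $\phi-\phi'=r\otimes(z_1,z_2)$ with $(z_1,z_2)\in G$.
The values of $X_1$, $X_2$ and $X_3$ for the two subspaces differ by
\[
  u_S(r)z_1\text{,}\qquad u'_S(r)\Bigl(\frac{z_2}{b}-z_1\Bigr)\qquad\text{and}\qquad u_S(r)^\ell p^{\ell-1}\frac{z_2}{b}\text{,}
\]
where $u_S(r)$ and $u_S'(r)$ are nonzero.
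Equality of $C_1$ gives $z_2=bz_1$.
In case~\ref{case:B}, equality of $C_2$ gives $z_2=0$.
In case~\ref{case:A}, equality of $C_2$ gives $z_1^\ell=p^{\ell-1}z_1$, that is $z_1\in Lp$. Since $z_1\in F_0$ and $p\notin F_0$, we get $z_1=0$.
So in both cases $z_1=z_2=0$ and the two subspaces are equal, which is a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is~\eqref{eq:J}.
For the parameters of Proposition~\ref{prop:colouring}, the largest colour class shows that
\begin{equation}\label{eq:lower}
  \smax_q(v,4;k)\ge\frac{\gamma_1\gamma_{2s}}{\gamma_s^2}\,q^{(v-k)(k-1)}\text{.}
\end{equation}
By Lemma~\ref{lem:standard}\ref{it:link}, this inequality stays true if $v$ is increased by any $n\ge k$.
By~\eqref{eq:Jsize}, it implies
\[
  \frac{\smax_q(v,4;k)}{J_q(v,k)}\ge\Bigl(\frac{\gamma_\infty}{\gamma_s}\Bigr)^2\ge1-2\sum_{i>s}q^{-i}=1-\frac{2}{(q-1)q^s}\text{.}
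\]

It remains to match the parameters.
Put $k'=\max\{k,s+1\}\le k+s$.
By Lemma~\ref{lem:standard}\ref{it:mono}, it suffices to prove the lower bound for the pair $(v+k'-k,k')$, which has the same difference $v-k$.
In case~\ref{case:A} we have $c_0\le q^{4s^3+2s^2+4s}\le q^{7s^3}$.
In case~\ref{case:B} with $s'\in\{s,s+1\}$ in place of $s$, we have $c_0\le2^{4s'^2+6s'}\le2^{7s^3}$.
So $c\ge2c_0+5s$ in all these cases.

Under~\ref{it:binary}, choose $s'\in\{s,s+1\}$ with $s'\equiv v-k\pmod2$.
Then $m=(v-k-s')/2\ge k'+c_0$, and case~\ref{case:B} applies with $s'$ in place of $s$.

Under~\ref{it:prog}, the number $m=(v-k)/2$ is a multiple of $s$ with $m\ge k'+c_0$, and case~\ref{case:A} applies.

Under~\ref{it:all}, let $m$ be the least multiple of $s$ with $m\ge k'+c_0$.
Then $n=v-k-2m\ge k'$, and we use case~\ref{case:A} and increase the ambient dimension by $n$.
\end{proof}

\begin{corollary}\label{cor:asymptotic}
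Fix $q$, and let $k\to\infty$ and $v-4k\to\infty$. Then
\[
  \smax_q(v,4;k)\sim q^{(v-k)(k-1)}\prod_{i\ge2}\frac{1}{1-q^{-i}}\text{.}
\]
For $q=2$, the same holds if $k\to\infty$ and $v-3k\to\infty$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:main}, the parameter $s$ can be taken arbitrarily large. Now use the formula for $J_q(v,k)$ in~\eqref{eq:Jsize}.
\end{proof}

So in this range, optimal binary codes are larger than lifted MRD codes by the asymptotic factor $1.731\ldots$

\begin{remark}
The convergence of $\smax_q(v,4;k)/J_q(v,k)$ to $1$ as $v-4k\to\infty$ is uniform in $q$ and $k$.
Indeed, by~\eqref{eq:Jsize} the lifted MRD code already gives a ratio of at least $1-\frac{1}{q(q-1)}$, so for a given error only finitely many $q$ need Theorem~\ref{thm:main}.
Consequently, no refinement of the Johnson bound, whether by divisible codes as in~\cite{KiK} or by linear or semidefinite programming, can gain a constant factor in this range.
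By $\smax_q(v,4;k)=\smax_q(v,4;v-k)$, the results also determine the asymptotic size for codeword dimensions above $3v/4$, and above $2v/3$ in the binary case.
\end{remark}

\section{Conclusion}\label{sect:conclusion}

The asymptotic problem is not solved completely here. Three points are left.
\begin{itemize}
\item Our construction does not reach the range $v/3<k\le v/2$.
It uses two copies of a field of degree at least $k$, since Lemma~\ref{lem:invariant} passes from $D$ to $D^\ell$ in two steps, via $D'$.
A construction with a single copy would get close to $v=2k$. We do not know whether the Johnson bound is asymptotically sharp there.
\item For $q>2$ and $3k<v<4k$, we need the divisibility condition in Theorem~\ref{thm:main}\ref{it:prog}, which comes from the subfield $\F_{q^s}$ of $F$. It would be interesting to remove it.
\item The method treats distance $4$ only. Moreover, the constant $c$ is far too large to improve any tabulated bound for small parameters.
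\end{itemize}

\end{document}
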